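\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Zero energy ground states on the lattice]{Exact criteria for zero energy
ground states of lattice Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jex and \v{S}tampach gave two pointwise bounds on the potential, one excluding and
one producing a zero energy ground state on $\Z^d$. We replace both by a single
series test in the spherical averages of the potential. The test is necessary for
every potential. For critical operators it is sufficient under a lower bound and a
square-summability condition, whose exponent is optimal. For all potentials of order
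$|n|^{-2}$ with a Hardy inequality at infinity, we show that the lattice and the
continuum give the same answer, and deduce explicit criteria for anisotropic and
oscillating tails. With no upper bound on the potential, we characterize the
existence of the ground state by the Dirichlet eigenvalues of balls. This last
criterion holds above the Hardy constant and fails at it.
\end{abstract}

\maketitle

\section{Introduction}

When the binding in a quantum system is weakened, its lowest eigenvalue rises until
it meets the essential spectrum. At that moment the ground state either survives or
spreads out to infinity. We ask which of the two happens for
\[
 H_V=-\Delta+V,\qquad (-\Delta\psi)_n=\sum_{|m-n|=1}(\psi_n-\psi_m),
\]
on its maximal domain in $\ell^2(\Z^d)$, where $d\ge1$ and $V$ is real. We say that
$H_V$ has a \emph{zero energy ground state} if $H_V\ge0$ and $0$ is an eigenvalue.
We call $H_V$ \emph{critical} if $H_V\ge0$, but $H_V-K\not\ge0$ for each nonzero
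potential $K\ge0$ tending to zero. Criticality is necessary for a zero energy ground
state.

In the continuum, pointwise conditions in dimension three were found by Benguria and
Yarur \cite{BY} and by Gridnev and Garcia \cite{GG}. Hundertmark, Jex and Lange
\cite{HJL} refined them and treated all dimensions, and Jex \cite{J} extended their
conditions to moments of the ground state. The work closest to ours is the lattice
version, due to Jex and \v{S}tampach \cite{JS}. Put
\[
 W_n:=V_n-\frac{d(4-d)}{4|n|^2},\qquad n\neq0,
\]
and let $\log_k$ be the $k$-fold logarithm. They proved that there is no zero energy
ground state if, for some $s$ and all large $|n|$,
\begin{equation}\label{JS1}
 |n|^2W_n\le\sum_{j=1}^s\prod_{k=1}^j\frac1{\log_k|n|},
\end{equation}
and that a critical operator has one if, for some $s$, some $\varepsilon>0$ and all
large $|n|$,
\begin{equation}\label{JS2}
 |n|^2W_n\ge\sum_{j=1}^s\prod_{k=1}^j\frac1{\log_k|n|}
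 +\varepsilon\prod_{k=1}^s\frac1{\log_k|n|}.
\end{equation}
These conditions leave undecided the potentials that lie between the two scales, and
those that cross them as the radius or the direction varies. More recently, Chen,
Hua and Xu \cite{CHX} estimated the Green function when $d\ge3$ and $V$ is asymptotic
to a multiple of the Hardy weight. Their bounds are sharp if the relative error
decays like a power, and otherwise lose a factor $|n|^{o(1)}$, on which our question
depends. Ganguly and Liu \cite{GL} address a different problem: the decay rates of
potentials on $\Z^2$ that permit an eigenvalue at a given energy.

Throughout, $\Sigma$ is a connected component of the unit sphere, $|\Sigma|$ is its
measure, and $\Gamma=\{r\theta: r>0,\ \theta\in\Sigma\}$. For $d\ge2$, $\Sigma$ is the
whole sphere. For $d=1$ it is one of two points, $|\Sigma|=1$, and conditions
involving $\Sigma$ are imposed on both. Define
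\[
 S(R):=\frac1{|\Sigma|}\sum_{n\in\Gamma\cap\Z^d}
 \Bigl(1-\frac{|n|}{R}\Bigr)_+^2\frac{W_n}{|n|^{d-2}}.
\]
Our \textbf{absence} condition assumes nothing about $V$.

\begin{thm}\label{T1}
Let $V$ be any real potential. If $H_V$ has a zero energy ground state, then
\begin{equation}\label{test}
 \sum_{R=1}^\infty\frac{e^{-S(R)}}{R}<\infty .
\end{equation}
\end{thm}

The same series gives the \textbf{existence} condition.

\begin{thm}\label{T2}
Suppose that
\begin{equation}\label{L2}
 \inf_{n\ne0}|n|^2W_n>-\infty\quad\text{and}\quad
 \sum_{n\ne0}\frac{(|n|^2W_n)^2}{|n|^d}<\infty .
\end{equation}
Then $H_V$ has a zero energy ground state if and only if it is critical and
\eqref{test} holds. Moreover, if \eqref{test} holds, every critical $H_{V'}$ with
$V'\ge V$ outside a finite set has a zero energy ground state.
\end{thm}

Under \eqref{JS1} we have $e^{S(R)}\le C\log_1R\cdots\log_sR$, so the series
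diverges. Equality in \eqref{JS2} with $s\geq1$ gives \eqref{L2} and
$e^{S(R)}\asymp\log_1R\cdots\log_sR\,(\log_sR)^\varepsilon$, so the series converges.
The case $s=0$ of \eqref{JS2} implies the case $s=1$. Thus Theorems \ref{T1} and
\ref{T2} contain both results of \cite{JS} and close the gap between them. The
exponent $2$ in \eqref{L2} cannot be raised; see Proposition~\ref{P:ex}.

To go beyond \eqref{L2}, we assume a Hardy inequality at infinity: for some
$\delta,N>0$,
\begin{equation}\label{H}\tag{H}
 \langle\psi,H_V\psi\rangle\ge\delta\sum_n\frac{|\psi_n|^2}{|n|^2}
 \quad\text{for all finitely supported $\psi$ vanishing on }\{|n|<N\}.
\end{equation}
By Lemma~\ref{L:H}, this holds whenever
\begin{equation}\label{Hp}
 \liminf_{|n|\to\infty}|n|^2V_n>-\frac{(d-2)^2}4 .
\end{equation}
The constant in \eqref{Hp} is lower by $1$ than the borderline $d(4-d)/4$. Extend $V$
to $\R^d$ by $V(x):=V_{[x]}$, where $[x]$ is a lattice point nearest to $x$.

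\begin{thm}\label{T3}
Let $V_n=O(|n|^{-2})$ and assume \eqref{H}. Then $H_V$ has a zero energy ground state
if and only if it is critical and the differential equation $-\Delta u+V(x)u=0$ has a
positive square-integrable solution outside some ball of $\R^d$. If such a solution
exists, every critical $H_{V'}$ with $V'\ge V$ outside a finite set has a zero energy
ground state.
\end{thm}

No symmetry, regularity or convergence of $|n|^2V_n$ is required. For a wide class of
tails the criterion reduces to one variable. Put
\[
 U(t,\theta):=e^{2t}V(e^t\theta)+\frac{(d-2)^2}4,\qquad t>0,\ \theta\in\Sigma .
\]
Let $\mu(t)$ be the lowest eigenvalue of $-\Delta_\Sigma+U(t,\cdot)$, and let
$U^\circ$ be $U$ minus its mean over $\Sigma$. We call a function $q(t,\theta)$
\emph{adiabatic} if
\[
 \iint_{t,s>0,\ |t-s|\le1}\|q(t,\cdot)-q(s,\cdot)\|_{L^2(\Sigma)}^2\,ds\,dt<\infty .
\]
For example, $q_1+q_2$ is adiabatic if $\partial_tq_1$ and $q_2$ are
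square-integrable.

\begin{thm}\label{T4}
Let $V_n=O(|n|^{-2})$ and $\liminf_{t\to\infty}\mu(t)>0$, and let $H_V$ be critical.
\begin{enumerate}
\item[i)] If $y''=\mu y$ has an eventually positive solution with
$\int^\infty e^{2t}y^2\,dt<\infty$, then $H_V$ has a zero energy ground state. The
converse holds if $U^\circ$ is adiabatic.
\item[ii)] If $U$ is adiabatic, then $H_V$ has a zero energy ground state if and only
if
\[
 \int^\infty\exp\Bigl(2\int^t\bigl(1-\sqrt{\mu(s)}\,\bigr)ds\Bigr)dt<\infty .
\]
\end{enumerate}
\end{thm}

The last criterion needs no upper bound on $V$, and criticality is built into it. Let
$\lambda(R)$ be the lowest eigenvalue of the matrix of $H_V$ restricted to
$\{|n|\le R\}$.

\begin{thm}\label{T5}
Let $H_V\ge0$ and assume \eqref{H}. Then $H_V$ has a zero energy ground state if and
only if
\begin{equation}\label{wiener}
 \sum_{R=1}^\infty R\,\lambda(R)<\infty .
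\end{equation}
The necessity of \eqref{wiener} does not require \eqref{H}.
\end{thm}

One would like Theorem~\ref{T5} to hold for every nonnegative $H_V$. This is false in
each dimension, already with equality in \eqref{Hp}; see Proposition~\ref{P:ex}. When
\eqref{H} fails we obtain only the necessary conditions \eqref{test} and
\eqref{wiener}. We do not settle how far \eqref{H} can be weakened in
Theorem~\ref{T3}.

The proofs in \cite{JS} compare the ground state with explicit sub- and
supersolutions. We use quadratic forms instead, which tolerate rough potentials. The
lower bound tests the logarithm of the ground state against a divergence-free field,
in the spirit of the variational formulas of Schroeder \cite{S} and Rue\ss{}
\cite{R}. The upper bound is an Agmon estimate \cite{A}; see \cite{BBV} for its use
at zero energy and \cite{KP} for graphs. We run it with the Hardy weight of Devyver,
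Fraas and Pinchover \cite{DFP}, and arrange that only a constant factor is lost.
Lemma~\ref{L:alt} is a form of the ground state alternative \cite{PT,KPP}.
Lemma~\ref{L:cyl} uses standard arguments for Fuchsian operators, cf.\ \cite{P}, and
Lemma~\ref{L:wkb} is of Hartman--Wintner type \cite[Ch.~XI]{Ha}. We include their
proofs.

\subsection{Organization of the paper}
Section~\ref{S2} collects the tools on the lattice and on the cylinder. In
Section~\ref{S3} we prove the lower bound with Theorem~\ref{T1}, then the upper bound
with Theorems~\ref{T2}--\ref{T4}, and then Theorem~\ref{T5}. Examples and
counterexamples come last.

\subsection{Notation}
\begin{itemize}
\item All functions are real. $C_c$ is the space of finitely supported functions on
$\Z^d$, and $Q(\psi):=\langle\psi,H_V\psi\rangle$.
\item $\sum_{\{n,m\}}$ runs over the edges of $\Z^d$, each counted once.
\item $|D\psi|_n^2:=\sum_{|m-n|=1}(\psi_m-\psi_n)^2$ and
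$\|\psi\|_*^2:=\sum_n(1+|n|)^{-2}\psi_n^2$.
\item $m_R(\phi):=\sum\phi_n^2$, summed over $n\in\Gamma$ with $R/8\le|n|\le R$.
\item Functions on $\Gamma$ are identified with functions on the cylinder
$\R\times\Sigma$ through $x=e^t\theta$. We write $\nabla$ for the gradient on the
cylinder and $\nabla_x$ for the Euclidean one. Integrals with no stated measure are
taken in $dt\,d\theta$, or in $d\theta$ when over $\Sigma$.
\item Constants $c,C>0$ may change from line to line and never depend on $R$. We
write $a\asymp b$ for $cb\le a\le Cb$.
\end{itemize}

\section{Preliminaries}\label{S2}

\subsection{Discrete Schr\"odinger operators}
The space $C_c$ is a core for $H_V$. Expanding both sides shows that, for any $u$ and
any $\xi\in C_c$,
\begin{equation}\label{IMS}
 Q(\xi u)=\sum_n\xi_n^2u_n(H_Vu)_n+\sum_{\{n,m\}}u_nu_m(\xi_n-\xi_m)^2 .
\end{equation}
In particular, if $\phi>0$ and $H_V\phi=0$ pointwise, then
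\begin{equation}\label{GSR}
 Q(\psi)=\sum_{\{n,m\}}\phi_n\phi_m
 \Bigl(\frac{\psi_n}{\phi_n}-\frac{\psi_m}{\phi_m}\Bigr)^2,\qquad\psi\in C_c .
\end{equation}
With the cutoff $\eta^R_n:=\min\{1,(2-2|n|/R)_+\}$, $R\geq4$, this gives
\begin{equation}\label{cut}
 Q(\eta^R\phi)\le CR^{-2}\sum_{R/4\le|n|\le2R}\phi_n^2 .
\end{equation}

A zero energy ground state $\phi$ can be chosen strictly positive
\cite[Sec.~2.2]{JS}. Then $\langle\phi,(H_V-K)\phi\rangle<0$ for every bounded
nonzero potential $K\ge0$, so $H_V$ is critical. Note also that a pointwise solution
$\phi\in\ell^2$ of $H_V\phi=0$ lies in the domain of $H_V$, because
$V\phi=\Delta\phi$.

\subsection{The threshold solution}

\begin{lem}\label{L:alt}
Let $H_V\ge0$ and assume \eqref{H}. If $H_V$ is not critical, then
$Q(\psi)\ge c\|\psi\|_*^2$ on $C_c$. If $H_V$ is critical, there is $\phi>0$ with
$H_V\phi=0$ and $\|\phi\|_*<\infty$ such that
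\begin{equation}\label{gap}
 \min_{z\in\R}\|\psi-z\phi\|_*^2\le CQ(\psi),\qquad\psi\in C_c .
\end{equation}
\end{lem}

\begin{proof}
Setting $\psi$ to zero on $\{|n|<N\}$ changes $Q(\psi)$ by a quadratic form in the
values $\psi_n$, $|n|<N+1$. Hence \eqref{H} gives
\begin{equation}\label{coer}
 \|\psi\|_*^2\le CQ(\psi)+C\sum_{|n|<N+1}\psi_n^2,\qquad\psi\in C_c .
\end{equation}
If $Q\ge c\|\cdot\|_*^2$, then $H_V$ is not critical. Otherwise there are
$\psi^k\in C_c$ with $\|\psi^k\|_*=1$ and $Q(\psi^k)\to0$. As
$Q(|\psi|)\le Q(\psi)$, we may take $\psi^k\ge0$, and we pass to a subsequence with a
pointwise limit $\phi\geq0$. Since $Q^{1/2}$ is a seminorm, \eqref{coer} shows that
the sequence converges in $\|\cdot\|_*$. So $\|\phi\|_*=1$.

The Cauchy--Schwarz inequality for $Q$ gives $H_V\phi=0$. If $\phi$ vanished at a
point, it would vanish at the neighbours and hence everywhere. So $\phi>0$. If
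$0\le K\le H_V$, Fatou's lemma gives $\sum K_n\phi_n^2=0$, so $H_V$ is critical.

Finally let $z=\psi_0/\phi_0$. By \eqref{GSR} and connectedness,
$\sum_{|n|<N+1}(\psi_n-z\phi_n)^2\le CQ(\psi)$. Apply \eqref{coer} to $\psi-z\psi^k$
and let $k\to\infty$ to obtain \eqref{gap}.
\end{proof}

\begin{rem}\label{R:crit}
Every tail satisfying \eqref{H} belongs to a critical operator. First raise $V$ on a
finite set so that $H_V\ge0$. Then lower $V_0$ as far as nonnegativity allows. The
resulting form cannot satisfy $Q\ge c\|\cdot\|_*^2$.
\end{rem}

\subsection{From the lattice to the cylinder}
Let
\[
 L:=-\partial_t^2-\Delta_\Sigma+U,\qquad
 \E(\Psi):=\int\bigl(|\nabla\Psi|^2+U\Psi^2\bigr).
\]
If $u=|x|^{1-d/2}\Psi$, then $(-\Delta+V)u=|x|^{-1-d/2}L\Psi$ and
$\int u^2dx=\int e^{2t}\Psi^2$. For $u$ compactly supported in $\Gamma$,
\[
 \int\bigl(|\nabla_xu|^2+Vu^2\bigr)dx=\E(\Psi),\qquad
 \int\frac{u^2}{|x|^2}\,dx=\int\Psi^2 .
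\]

Let $\tilde\psi$ be the multilinear interpolation of a lattice function $\psi$. In
each unit cell, $\tilde\psi(x)$ is a convex combination of the values at the
vertices, and the weight of $[x]$ is at least $2^{-d}$. Likewise
$\partial_j\tilde\psi(x)$ is a convex combination of the differences along the edges
in direction $j$. The weight of each edge has integral $1$ over $\R^d$. By Jensen's
inequality,
\begin{equation}\label{jensen}
 \int\omega|\nabla_x\tilde\psi|^2dx\le\sum_{\{n,m\}}\omega_{nm}(\psi_n-\psi_m)^2
\end{equation}
whenever $0\le\omega\le\omega_{nm}$ on all cells containing the edge $\{n,m\}$.

Now let $V_n=O(|n|^{-2})$, and let $Z$ be a function with finite $C^{1/2}$ norm on
the cylinder. If $\psi\in C_c$ is supported in $\Gamma\cap\{|n|\ge4d\}$ and
$\Psi:=|x|^{d/2-1}\tilde\psi$, then
\begin{equation}\label{interp}
 \E(\Psi)-\int Z\Psi^2\le Q(\psi)-\sum_n\frac{Z(n)\psi_n^2}{|n|^2}
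 +C\sum_{n\neq0}\Bigl(\frac{\psi_n^2}{|n|^{5/2}}+\frac{|D\psi|_n^2}{|n|}\Bigr).
\end{equation}
Here $C$ depends on $Z$ only through that norm. Indeed, \eqref{jensen} handles the
kinetic term. For the other terms, replacing $Z(x)|x|^{-2}$ by its value at $[x]$
costs $O(|x|^{-5/2})$. Moreover $|\tilde\psi(x)^2-\psi_{[x]}^2|\le2ab$, where $a$ is
the maximum of $|\psi|$ and $b$ is the oscillation of $\psi$ on the cell, and
$2|x|^{-2}ab\le|x|^{-3}a^2+|x|^{-1}b^2$.

We call $L$ \emph{coercive} if there are $T_0,\delta>0$ such that
$\E(\Psi)\ge\delta\int\Psi^2$ on $C_c^\infty((T_0,\infty)\times\Sigma)$.

\begin{lem}\label{L:H}
If $V_n=O(|n|^{-2})$, then \eqref{H} holds if and only if $L$ is coercive. For
arbitrary $V$, \eqref{Hp} implies \eqref{H}.
\end{lem}

\begin{proof}
Let $L$ be coercive and let $\psi$ vanish on $\{|n|<N\}$, with $N$ large. The last
sum in \eqref{interp} is at most $CN^{-1/2}(Q(\psi)+C\sum\psi_n^2/|n|^2)$. Taking
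$Z=\delta$ gives $(1+CN^{-1/2})Q(\psi)\ge(\delta-CN^{-1/2})\sum\psi_n^2/|n|^2$, which
is \eqref{H}.

Conversely, let $u\in C_c^\infty(\{|x|>N+d\})$, and let $\psi_n$ be the mean of $u$
on the cube $\{[x]=n\}$. Jensen's inequality gives
$\sum_{\{n,m\}}(\psi_n-\psi_m)^2\le\int|\nabla_xu|^2dx$. On each cube, Poincar\'e's
inequality gives $0\le\int u^2dx-\psi_n^2\le C\int|\nabla_xu|^2dx$. So \eqref{H}
yields
\[
 0\le(1+CN^{-2})\int|\nabla_xu|^2dx+\int\bigl(V-\delta|[x]|^{-2}\bigr)u^2dx .
\]
Divide by $1+CN^{-2}$ and take $N$ large to get coercivity.

Under \eqref{Hp}, $V_n\ge(\delta-(d-2)^2/4)|n|^{-2}$ for some $\delta>0$ and large
$|n|$. For the potential on the right, $U\to\delta$, so the first claim applies to
it.
\end{proof}

\subsection{Positive solutions on the cylinder}
We use Harnack's inequality, local boundedness, and interior and boundary $W^{2,p}$
estimates for $L$ with bounded $U$ \cite[Ch.~8, 9]{GT}. Their constants are uniform
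under translation in $t$. If $L$ is coercive, then $\E^{1/2}$ is equivalent to the
$H^1$ norm on $H_0^1((T_0,\infty)\times\Sigma)$, and the weak maximum principle holds
there.

\begin{lem}\label{L:cyl}
Let $U$ be bounded and $L$ coercive. There are positive solutions $h\in H^1$ and $g$
of $L\Psi=0$ on $\{t>T_0\}$ such that, for $t\ge T_0+1$,
\begin{enumerate}
\item[i)] $\nabla\log h$ and $\nabla\log g$ are bounded in $C^{1/2}$, and $h\to0$ as
$t\to\infty$;
\item[ii)] $\int_\Sigma(h\,\partial_tg-g\,\partial_th)=2$ and $hg\asymp1$.
\end{enumerate}
Every positive solution $v$ on a set $\{t>T\}$ satisfies $v\ge ch$ for large $t$.
\end{lem}

\begin{proof}
Let $h$ be the $H^1$ solution with $h=1$ at $t=T_0$. Next solve $L\Psi=0$ on
$(T_0,T)\times\Sigma$ with value $0$ at $T_0$ and a positive constant value at $T$,
normalized by $\max_\Sigma\Psi(T_0+1,\cdot)=1$. These solutions are locally bounded
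uniformly in $T$, by Harnack's inequality and by comparison with $h$ on
$[T_0,T_0+1]$. A subsequence converges as $T\to\infty$ to a solution $g$ vanishing at
$T_0$. Both $h$ and $g$ are positive, and i) follows from the local estimates.

The flux $\omega:=\int_\Sigma(h\partial_tg-g\partial_th)$ is independent of $t$ and
equals $\int_\Sigma\partial_tg(T_0,\cdot)$. For $T\geq T_0+1$, let $v_T\in H^1_0$
solve $Lv_T=1_{\cS}$, where $\cS=(T,T+1)\times\Sigma$. Its $H^1$ norm is bounded
uniformly in $T$, hence so is its supremum. By the maximum principle,
$v_T\le Cg/\min_\Sigma g(T,\cdot)$ for $T_0\le t\le T$. Both sides vanish at $T_0$,
so Green's formula gives
\[
 0<\int_{\cS}h=\int_\Sigma\partial_tv_T(T_0,\cdot)
 \le\frac{C\omega}{\min_\Sigma g(T,\cdot)} .
\]
Thus $\omega>0$, and we rescale $g$ so that $\omega=2$. The same inequality gives
$hg\le C$. The bound $hg\ge c$ follows from $\omega=2$ and i).

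For the last claim, choose $T'>\max(T,T_0)+1$ and $c$ with $ch\le v$ at $t=T'$. Where
$v<ch$ we have $|\nabla v|\le Cv\le Ch$. Hence $(ch-v)_+\in H^1_0(\{t>T'\})$, and
testing the equation with this function shows that it vanishes.
\end{proof}

Write $\hat h(t):=\max_\Sigma h(t,\cdot)$, so that $h\asymp\hat h$. By the lemma, the
equation in Theorem~\ref{T3} has a positive square-integrable solution outside a ball
exactly when
\begin{equation}\label{hL2}
 \int^\infty e^{2t}\,\hat h(t)^2\,dt<\infty .
\end{equation}
Define
\begin{equation}\label{Arho}
 A:=\sqrt{hg}\asymp1,\qquad\rho:=\tfrac12\log\frac gh=-\log\hat h+O(1),\qquad
 J:=A^2\nabla\rho .
\end{equation}
The field $J=\frac12(h\nabla g-g\nabla h)$ is bounded and divergence-free, and has
flux $1$ through each section $\{t\}\times\Sigma$. From $L(Ae^{\pm\rho})=0$ we get
$LA=|\nabla\rho|^2A$. Consequently
\begin{equation}\label{hardy}
 \E(\Psi)=\int A^2|\nabla(\Psi/A)|^2+\int|\nabla\rho|^2\Psi^2,\qquad
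 \Psi\in H^1_0(\{t>T_0+1\}).
\end{equation}

\subsection{Reduction to one variable}
In this subsection $\|\cdot\|$ is the norm of $L^2(\Sigma)$. Let $\mu_q$ and
$\varphi_q$ be the lowest eigenvalue and the positive normalized eigenfunction of
$-\Delta_\Sigma+q$, and let $\bar q$ be the mean of $q$.

\begin{lem}\label{L:sph}
For $q,q'$ bounded by a fixed constant, we have $\varphi_q\asymp1$ and
\[
 |\mu_q-\mu_{q'}|+\|\varphi_q-\varphi_{q'}\|_{H^1(\Sigma)}\le C\|q-q'\|,\qquad
 \mu_q=\bar q+O(\|q\|^2).
\]
\end{lem}

\begin{proof}
Harnack's inequality gives $\varphi_q\asymp1$, and the variational principle then
bounds $|\mu_q-\mu_{q'}|$. The form of $-\Delta_\Sigma+q-\mu_q$ is
$\int_\Sigma\varphi_q^2|\nabla_\Sigma(\psi/\varphi_q)|^2$. By Poincar\'e's inequality
it is at least $c\|\psi\|_{H^1}^2$ for $\psi\perp\varphi_q$.

Write $\varphi_{q'}=\alpha\varphi_q+\psi$ with $\psi\perp\varphi_q$; then $\alpha>0$.
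Since $(-\Delta_\Sigma+q-\mu_q)\psi=(q-q'-\mu_q+\mu_{q'})\varphi_{q'}$, we get
$\|\psi\|_{H^1}\le C\|q-q'\|$. Also $0\le1-\alpha\le\|\psi\|^2$. Finally,
$\bar q\ge\mu_q\ge\int_\Sigma q\varphi_q^2=\bar q+O(\|q\|^2)$, by comparing
$\varphi_q$ with the constant $\varphi_0$.
\end{proof}

If $-\partial_t^2+\mu$ is coercive, then so is $L$. Lemma~\ref{L:cyl} also applies to
$-\partial_t^2+\mu$, with $\Sigma$ replaced by a point. We denote the resulting
solutions $h$ and $g$ by $y$ and $y_+$, and put $p:=y'/y$.

\begin{prop}\label{P:ode}
Let $U$ be bounded and $-\partial_t^2+\mu$ coercive. Then $\hat h\le Cy$ for large
$t$. If $U^\circ$ is adiabatic, then $\hat h\asymp y$.
\end{prop}

\begin{proof}
The first claim is Carleman's convexity argument. The function
$\nu(t):=\|h(t,\cdot)\|$ lies in $H^1$ and satisfies
\[
 \nu\nu''+\nu'^2=\|\partial_th\|^2+\int_\Sigma\bigl(|\nabla_\Sigma h|^2+Uh^2\bigr)
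 \ge\nu'^2+\mu\nu^2 .
\]
So $\nu\le Cy$ by the maximum principle.

Now let $U^\circ$ be adiabatic. Put $\varphi(t):=\varphi_{U^\circ(t,\cdot)}$, which
is also the ground state for $U(t,\cdot)$, and
\[
 B(t):=\int_t^{t+1}\varphi(s)\,ds,\qquad\Phi:=B/\|B\|\asymp1 .
\]
Dots denote derivatives in $t$. By Lemma~\ref{L:sph},
$\|\dot\Phi\|\le C\|\varphi(t+1)-\varphi(t)\|$ and $\|B-\varphi\|_{H^1}$ are
square-integrable in $t$. Also
\[
 0\le e(t):=\int_\Sigma\bigl(|\nabla_\Sigma\Phi|^2+U\Phi^2\bigr)-\mu
 \le C\|B-\varphi\|_{H^1}^2 ,
\]
because $\varphi$ is in the kernel of $-\Delta_\Sigma+U-\mu$. Hence
$\epsilon:=e+\|\dot\Phi\|^2$ is integrable.

Set $G:=\log h$, $f:=\log(h/\Phi)$, and
\[
 P:=\int_\Sigma\Phi^2\dot G,\qquad
 \Theta^2:=\int_\Sigma\Phi^2|\nabla_\Sigma f|^2,\qquad\ell:=\int_\Sigma\Phi^2f .
\]
Multiplying $Lh=0$ by $\Phi^2/h$ and integrating over $\Sigma$ gives
$\int_\Sigma\Phi^2(\ddot G+\dot G^2)+\Theta^2=\mu+e$. Since
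$\int_\Sigma\Phi\dot\Phi=0$, it follows that
\[
 \dot P+P^2+\Theta^2=\mu+e-\int_\Sigma\Phi^2(\dot G-P)^2
 +2\int_\Sigma\Phi\dot\Phi(\dot G-P)\le\mu+\epsilon ,
\]
and, by Poincar\'e's inequality,
\[
 \dot\ell=P+2\int_\Sigma\Phi\dot\Phi(f-\bar f)\ge P-C\|\dot\Phi\|\Theta .
\]
As $\dot p+p^2=\mu$, the bounded function $X:=P-p$ satisfies
$\dot X+2pX+\Theta^2\le\epsilon$. The function $a:=yy_+/2\asymp1$ satisfies
$\dot a=2pa+1$. Therefore
\[
 \frac d{dt}\bigl(\ell-\log y-aX\bigr)\ge a\Theta^2-a\epsilon-C\|\dot\Phi\|\Theta
 \ge-C\epsilon .
\]
Thus $\ell\ge\log y-C$. Since $\ell=\log\hat h+O(1)$, the proof is complete.
\end{proof}

\begin{lem}\label{L:wkb}
Suppose that $\mu=\kappa^2+\omega$ near infinity, where $\kappa\asymp1$,
$\kappa'\in L^2$ and $\omega\in L^2\cap L^\infty$. Then $-\partial_t^2+\mu$ is
coercive, and
\[
 \log y(t)=-\int^t\Bigl(\kappa+\frac{\omega}{2\kappa}\Bigr)ds+O(1).
\]
\end{lem}

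\begin{proof}
Sobolev's inequality gives
$\int_t^\infty|\omega|\psi^2\le C\|\omega\|_{L^2(t,\infty)}\|\psi\|^2_{H^1(t,\infty)}$
for all $\psi\in H^1(t,\infty)$. This proves coercivity. It also shows that
$-y(t)y'(t)=\int_t^\infty(y'^2+\mu y^2)\ge0$, so $p\le0$ for large $t$.

The bounded function $X:=p+\kappa$ satisfies $X'=\omega+\kappa'+(\kappa-p)X$.
Multiplying by $X$ and integrating gives $X\in L^2$, because $\kappa-p\ge c$. Since
$\kappa-p=2\kappa-X$, the same equation reads
\[
 X=-\frac\omega{2\kappa}+\frac{X^2}{2\kappa}+\frac{X'}{2\kappa}
 -\frac{\kappa'}{2\kappa}.
\]
The last three terms have bounded primitives. For $X'/\kappa$, integrate by parts and
use $X\kappa'\in L^1$.
\end{proof}

\section{The absence and existence conditions}\label{S3}

Throughout this section, $T_1$ is a large fixed number and $T:=\log R$. We fix a
smooth function $\chi(t)\in[0,1]$ that is $0$ for $t\le T_1+1$ and $1$ for
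$t\ge T_1+2$.

\subsection{The absence condition}
Consider, on $\{t\ge T_1\}$, any function $A\asymp1$ with $\nabla A$ bounded in
$C^{1/2}$, and any bounded continuous divergence-free field $J$ of flux $1$. Put
\[
 \zeta:=\chi\,(1-|x|/R)_+,\qquad b:=|x|^{1-d/2}\zeta A,
\]
and extend $b$ by zero. Then $|\nabla_xb|\le C|x|^{-d/2}$. The oscillation of
$\nabla_xb$ on a cell is $O(|x|^{-(d+1)/2})$, except on the $O(R^{d-1})$ cells
meeting $\{|x|=R\}$. Hence
\begin{equation}\label{riemann}
 \sum_{\{n,m\}}(b_n-b_m)^2=\int|\nabla_xb|^2dx+O(1).
\end{equation}

\begin{prop}\label{P:low}
Let $V$ be arbitrary, and let $\phi>0$ solve $H_V\phi=0$. For large $R$,
\[
 m_R(\phi)\ge cR^2\exp\Bigl(-Q(b)-\int_{\{T_1<t<T\}}\frac{|J|^2}{A^2}\Bigr).
\]
\end{prop}

\begin{proof}
Let $F:=\log(b/\phi)$ where $b>0$. From \eqref{GSR} and the inequality
$(s-s')^2\ge ss'\log^2(s/s')$ we get
\[
 Q(b)\ge\sum_{\{n,m\}:\ b_nb_m>0}b_nb_m(F_n-F_m)^2 .
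\]
Let $T':=T-\log2$ and $\Omega:=(T_1+3,T')\times\Sigma$. Near $\Omega$ we have
$|\nabla_x\log b|\le C/|x|$. So if $x\in\Omega$ and $\{n,m\}$ is an edge of a cell
containing $x$, then
\[
 b_nb_m\ge\frac{|x|^{2-d}A(x)^2}{1+\epsilon(t)},\qquad
 \epsilon(t):=C(e^{-t}+e^{t-T}).
\]
Now \eqref{jensen} gives
\begin{equation}\label{logen}
 \int_\Omega\frac{A^2|\nabla\tilde F|^2}{1+\epsilon}\le Q(b).
\end{equation}

Let $\tau(t):=\min\{1,\,t-T_1-3,\,T'-t\}$ and $\cS:=(T'-1,T')\times\Sigma$, and let
$J^t$ be the $t$-component of $J$. On the first unit segment of $\Omega$, $\tilde F$
is bounded uniformly in $R$. Since $J$ is divergence-free,
\[
 \int_\Omega\tau J\cdot\nabla\tilde F=\int_{\cS}\tilde FJ^t+O(1).
\]
Let $\bar F$ be the mean of $\tilde F$ over $\cS$. As $\int_{\cS}J^t=1$, Poincar\'e's
inequality in $L^1$ gives
$|\int_{\cS}\tilde FJ^t-\bar F|\le C\int_{\cS}|\nabla\tilde F|$. Using \eqref{logen},
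we find
\begin{align*}
 2\bar F&\le C+2\int_\Omega(|J|+C1_{\cS})|\nabla\tilde F|\\
 &\le C+Q(b)+\int_\Omega(1+\epsilon)\frac{(|J|+C1_{\cS})^2}{A^2}
 \le C+Q(b)+\int_\Omega\frac{|J|^2}{A^2}.
\end{align*}
Finally, $b^2\asymp R^{2-d}$ near $\cS$. Jensen's inequality, applied to the mean and
to the interpolation, gives $e^{-2\bar F}\le CR^{-2}m_R(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $A^2=1/|\Sigma|$ and $J=\partial_t/|\Sigma|$. The integral of $|J|^2/A^2$ is
$T+O(1)$. Moreover
\[
 \int|\nabla_xb|^2dx=\frac{(d-2)^2}4T+O(1),\qquad
 \sum_nV_nb_n^2=S(R)+\frac{d(4-d)}4T+O(1).
\]
By \eqref{riemann}, $Q(b)=T+S(R)+O(1)$. So Proposition~\ref{P:low} gives
\[
 m_R(\phi)\ge c\,e^{-S(R)}
\]
for every positive solution $\phi$. If $\phi$ is a ground state, then
$\sum_Rm_R(\phi)/R\le C\|\phi\|^2<\infty$.
\end{proof}

\subsection{The existence condition}
From now on, $A$, $\rho$ and $J$ are given by \eqref{Arho}.

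\begin{prop}\label{P:up}
Let $V_n=O(|n|^{-2})$ and assume \eqref{H}.
\begin{enumerate}
\item[i)] If $\phi>0$ and $H_V\phi=0$, then $m_R(\phi)\ge cR^2\hat h(\log R)^2$ for
large $R$.
\item[ii)] If $\phi\ge0$, $\|\phi\|_*<\infty$, and $H_V\phi\le0$ outside a finite
set, then $m_R(\phi)\le CR^2\hat h(\log R)^2$ for large $R$.
\end{enumerate}
\end{prop}

\begin{proof}
i) The oscillation of $b^2$ on a cell is $O(|x|^{1-d})$, so
$\sum V_nb_n^2=\int Vb^2dx+O(1)$. By \eqref{riemann} and \eqref{hardy},
\[
 Q(b)=\E(\zeta A)+O(1)\le I+C,\qquad
 I:=\int_{\{T_1<t<T\}}A^2|\nabla\rho|^2=\int_{\{T_1<t<T\}}\frac{|J|^2}{A^2}.
\]
The divergence theorem and \eqref{Arho} give
\[
 I=\int_{\{T_1<t<T\}}J\cdot\nabla\rho=\int_\Sigma(\rho J^t)(T,\cdot)+O(1)
 =-\log\hat h(T)+O(1).
\]
Proposition~\ref{P:low} now proves i).

ii) Take $T_1$ so large that $H_V\phi\le0$ for $|n|\ge e^{T_1}$.

\emph{Step 1: A weighted inequality.}
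For $M\ge0$, let $\beta_M$ be a smooth function with $\beta_M(s)=s$ for $s\le M$,
constant for $s\ge M+1$, and with $0\le\beta_M'\le1$ and $|\beta_M''|\le2$. For
$0<\gamma\le1$ put
\[
 \xi:=\chi e^{\gamma\beta_M(\rho)},\qquad
 Z:=\gamma^2\beta_M'(\rho)^2|\nabla\rho|^2,\qquad
 \psi:=\xi\phi,\qquad\Psi:=|x|^{d/2-1}\tilde\psi ,
\]
with $\xi=0$ outside $\Gamma$. The functions $Z$ and
$\nabla(\gamma\beta_M(\rho))$ are bounded in $C^{1/2}$, uniformly in $M$ and
$\gamma$.

The function $\xi$ is bounded and $|D\xi|_n=O(1/|n|)$. Apply \eqref{IMS} to
$\eta^R\xi$ and $\phi$, and let $R\to\infty$. Since $\|\phi\|_*<\infty$ and
$V_n=O(|n|^{-2})$, we get $\sum|D\psi|_n^2<\infty$. Hence $\eta^R\psi\to\psi$ in the
norm $(\sum|D\psi|_n^2+\|\psi\|_*^2)^{1/2}$. It follows that $\Psi\in H^1_0$, that
\eqref{interp} holds for $\psi$, and that
\[
 Q(\psi)\le\sum_{\{n,m\}}\phi_n\phi_m(\xi_n-\xi_m)^2
 \le\frac12\sum_n\phi_n^2|D\xi|_n^2 .
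\]
Outside a fixed finite set, Taylor's formula gives
$\frac12|D\xi|_n^2=\xi_n^2|n|^{-2}(Z(n)+O(|n|^{-1/2}))$. On any fixed finite set,
$\xi$ is bounded uniformly in $M$ and $\gamma$. Thus
\[
 Q(\psi)-\sum_n\frac{Z(n)\psi_n^2}{|n|^2}\le C+C\sum_n\frac{\psi_n^2}{|n|^{5/2}} .
\]
The same argument with $|n|^{-1/2}\xi$ in place of $\xi$ gives
$Q(|n|^{-1/2}\psi)\le C+C\sum|n|^{-3}\psi_n^2$. Therefore
$\sum|n|^{-1}|D\psi|_n^2\le C+C\sum|n|^{-3}\psi_n^2$. Inserting these bounds in
\eqref{interp}, we obtain, with $C$ independent of $M$ and $\gamma$,
\begin{equation}\label{agmon}
 \E(\Psi)-\int Z\Psi^2\le C+C\sum_n\frac{\psi_n^2}{|n|^{5/2}} .
\end{equation}

\emph{Step 2: Decay with a small loss.}
Let $\gamma<1$. By \eqref{hardy} and coercivity, the left side of \eqref{agmon} is at
least $(1-\gamma^2)\E(\Psi)\ge(1-\gamma^2)\delta\int\Psi^2$. Since $\psi\ge0$, we
have $\tilde\psi(x)\ge2^{-d}\psi_{[x]}$, so $\int\Psi^2\ge c\sum\psi_n^2/|n|^2$. The
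terms with large $|n|$ on the right of \eqref{agmon} can therefore be absorbed. This
gives $\sum\psi_n^2/|n|^2\le C_\gamma$, uniformly in $M$. Letting $M\to\infty$,
\[
 \sum_n\chi^2e^{2\gamma\rho(n)}\frac{\phi_n^2}{|n|^2}<\infty .
\]
As $|\rho(n)|\le C\log|n|$, a choice of $\gamma$ close to $1$ yields
\begin{equation}\label{apriori}
 \sum_n\chi^2e^{2\rho(n)}\frac{\phi_n^2}{|n|^{5/2}}<\infty .
\end{equation}

\emph{Step 3: Removing the loss.}
Let $\gamma=1$. By \eqref{apriori}, the right side of \eqref{agmon} is bounded
uniformly in $M$. Put $\cS:=(T-3,T+1)\times\Sigma$ and $M:=\inf_{\cS}\rho-1$, which
is positive for large $T$. Then $Z=0$ on $\cS$, and $Z\le|\nabla\rho|^2$ everywhere.
So \eqref{hardy} gives, for $z:=\Psi/A$,
\[
 \int_{\cS}|\nabla z|^2+\int_{\cS}|\nabla\rho|^2z^2\le C .
\]
Let $\bar z$ be the mean of $z$ on $\cS$. Poincar\'e's inequality gives
$\int_{\cS}(z-\bar z)^2\le C$, and hence $\bar z^2\int_{\cS}|\nabla\rho|^2\le C$.
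Because $J$ has flux $1$, we have $\int_{\cS}|\nabla\rho|^2\ge c$. Thus
$\int_{\cS}\Psi^2\le C$. On $\cS$ we have $\xi\ge e^M\asymp1/\hat h(T)$, and so
$R^{-2}m_R(\phi)\le C\hat h(T)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If there is a ground state, Proposition~\ref{P:up}\,i) and integration in $dR/R$ give
\eqref{hL2}. Conversely, assume \eqref{hL2}. Let $H_{V'}$ be critical with $V'\ge V$
outside a finite set; the case $V'=V$ is included. Then $V'$ satisfies \eqref{H}, and
Lemma~\ref{L:alt} provides $\phi>0$ with $H_{V'}\phi=0$ and $\|\phi\|_*<\infty$.
Outside a finite set, $H_V\phi=(V-V')\phi\le0$. By Proposition~\ref{P:up}\,ii) and
\eqref{hL2}, $\phi\in\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Necessity follows from Theorem~\ref{T1}. For the other claims, replace $W_n$ by
$\min\{W_n,|n|^{-2}\}$. This lowers the potential and preserves \eqref{L2}. It
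changes $S(R)$ by at most $C\sum|n|^{4-d}W_n^2<\infty$. So we may assume
$V_n=O(|n|^{-2})$.

Then $w:=U-1=|[x]|^2W_{[x]}+O(1/|x|)$ is bounded and square-integrable on the
cylinder. Its mean $\bar w(t)$ over $\Sigma$ satisfies
\[
 S(R)=\int_0^T(1-e^{t-T})^2\,\bar w\,dt+O(1)=\int_0^T\bar w\,dt+O(1).
\]
By Lemma~\ref{L:sph}, $\mu-1$ is square-integrable and $\mu-1-\bar w$ is integrable.
Lemma~\ref{L:wkb} with $\kappa=1$ shows that $-\partial_t^2+\mu$ is coercive and that
$e^{2t}y(t)^2\asymp e^{-S(e^t)}$. Hence \eqref{H} holds by Lemma~\ref{L:H}, and
\eqref{test} implies \eqref{hL2} by Proposition~\ref{P:ode}. Apply
Theorem~\ref{T3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The operator $-\partial_t^2+\mu$ is coercive, so \eqref{H} holds. Its solution $y$ is
minimal among eventually positive solutions, by Lemma~\ref{L:cyl}. Thus i) follows
from Proposition~\ref{P:ode} and Theorem~\ref{T3}.

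If $U$ is adiabatic, so is $U^\circ$. Put
$\kappa(t):=\int_t^{t+1}\sqrt{\mu(s)}\,ds$ for large $t$. By Lemma~\ref{L:sph},
$\kappa'$ and $\sqrt\mu-\kappa$ are square-integrable. With $\omega:=\mu-\kappa^2$,
\[
 \kappa+\frac\omega{2\kappa}=\sqrt\mu+\frac{(\sqrt\mu-\kappa)^2}{2\kappa}.
\]
So Lemma~\ref{L:wkb} gives $y\asymp\exp(-\int^t\sqrt\mu)$, and ii) follows from i).
\end{proof}

\begin{rem}
For a critical operator as in Theorem~\ref{T3}, the solution $\phi$ of
Lemma~\ref{L:alt} satisfies $m_R(\phi)\asymp R^2\hat h(\log R)^2$. Hence, for every
real $s$, $\sum_{n\neq0}|n|^s\phi_n^2$ is finite if and only if
$\int^\infty e^{(2+s)t}\hat h^2dt$ is. This is an exact lattice criterion for the
moments studied in the continuum in \cite{J}.
\end{rem}

\subsection{The eigenvalue criterion}

\begin{proof}[Proof of Theorem~\ref{T5}]
If $\phi$ is a ground state, the trial function $\eta^R\phi$ and \eqref{cut} give
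$R\lambda(R)\le CR^{-1}\sum_{R/4\le|n|\le2R}\phi_n^2$. The right side is summable in
$R$.

Conversely, assume \eqref{wiener}. Since $\lambda$ is nonincreasing, the numbers
$\epsilon_k:=4^k\lambda(2^k)$ are summable. This excludes $Q\ge c\|\cdot\|_*^2$, so
Lemma~\ref{L:alt} provides $\phi$ satisfying \eqref{gap}. Put
$M_k:=\sum_{|n|\le2^k}\phi_n^2$. Let $\psi$ be a normalized eigenvector for
$\lambda(2^k)$, extended by zero. By \eqref{gap} there is $z\in\R$ with
\[
 \sum_{|n|\le2^{k+1}}(\psi_n-z\phi_n)^2\le C\epsilon_k .
\]
The terms with $|n|\le2^k$ give $z^2M_k\ge1/2$ for large $k$. The remaining terms
give $z^2(M_{k+1}-M_k)\le C\epsilon_k$. Thus $M_{k+1}\le(1+2C\epsilon_k)M_k$. So
$M_k$ is bounded and $\phi\in\ell^2$.
\end{proof}

\begin{rem}
As in \cite{JS}, conjugation by $(-1)^{n_1+\dots+n_d}$ turns $4d-H_V$ into $H_{-V}$.
Applied to $-V$, Theorems~\ref{T1}--\ref{T5} therefore give criteria for $4d$ to be
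both the top of the spectrum and an eigenvalue.
\end{rem}

\subsection{Examples}
The following tails can be completed to critical operators by Remark~\ref{R:crit}.
First let
\[
 |n|^2W_n=\frac{\alpha}{\log|n|}+\frac{(-1)^{n_1}}{(\log|n|)^{2/3}}
\]
for large $|n|$. Neither \eqref{JS1} nor \eqref{JS2} holds for any $\alpha$. But
\eqref{L2} holds and $S(R)=\alpha\log\log R+O(1)$, so a critical operator has a
ground state exactly when $\alpha>1$.

Next let $d\ge2$ and $V_n=q(n/|n|)|n|^{-2}$ for large $|n|$, with $q$ Lipschitz and
$\mu_q>-(d-2)^2/4$. Then $U=q+(d-2)^2/4+O(e^{-t})$. By Theorem~\ref{T4}\,ii), a
critical operator has a ground state exactly when $\mu_q>d(4-d)/4$.

We finish by showing that the hypotheses of Theorems~\ref{T2} and~\ref{T5} are sharp.

\begin{prop}\label{P:ex}
In every dimension there are critical operators $H_V$ with $V_n=O(|n|^{-2})$ and no
zero energy ground state, of each of the following kinds.
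\begin{enumerate}
\item[i)] Condition \eqref{test} holds, and
$\sum_{n\neq0}|n|^{-d}\bigl||n|^2W_n\bigr|^r<\infty$ for all $r>2$.
\item[ii)] Condition \eqref{wiener} holds, and $\liminf|n|^2V_n=-(d-2)^2/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be smooth on $[0,\infty)$, with $f',f'',f'''$ bounded and $f(t)\le C+t/2$.
Put $\phi_0:=1$, $\phi_n:=|n|^{-d/2}e^{f(\log|n|)}$ for $n\neq0$, and
$V:=\Delta\phi/\phi$. Taylor's formula gives
\begin{equation}\label{Wf}
 |n|^2W_n=(f''-2f'+f'^2)(\log|n|)+O(1/|n|).
\end{equation}
By \eqref{GSR}, $H_V\ge0$. By \eqref{cut}, $Q(\eta^R\phi)\to0$, so $H_V$ is critical.
If $\phi'$ is another positive solution, then \eqref{GSR} for $\phi'$ and Fatou's
lemma show that $\phi/\phi'$ is constant. Hence there is a ground state if and only
if $\int^\infty e^{2f}dt<\infty$.

i) Take $f(t)=2(1+t)^{-1/2}\sin t$. This function is bounded, so there is no ground
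state. By \eqref{Wf}, $|n|^2W_n=O((\log|n|)^{-1/2})$ and
\[
 S(R)=\int_0^{\log R}f'^2\,dt+O(1)=2\log\log R+O(1).
\]
Both claims follow.

ii) Let $t_k:=e^{20k}$ and $f_0(t):=\max_{k\ge1}(k-|t-t_k|)$. Round off the corner of
$f_0$ at $t_k$, and the next corner to its right, by convolution with a fixed even
mollifier scaled to radius $k$. The resulting function $f$ agrees with $f_0$ at
distance at least $k$ from these corners. It satisfies $|f'|\le1$, $f''\to0$ and
$f(t_k)\ge0$, and $f'''$ is bounded. Thus $\int^\infty e^{2f}dt=\infty$, and there is
no ground state. By \eqref{Wf},
\[
 |n|^2V_n+\frac{(d-2)^2}4=\bigl(1-f'(\log|n|)\bigr)^2+o(1),
\]
whose lower limit is $0$.

It remains to verify \eqref{wiener}. For $T=\log R\geq1$ put
\[
 I(T):=\int_0^Te^{-2(T-t)-2f(t)}dt,\qquad
 \xi_n:=\frac1{e^{2T}I(T)}\int_{\min\{\log|n|,T\}}^Te^{2t-2f(t)}dt,\qquad\xi_0:=1 .
\]
Then $\xi$ is supported in $\{|n|\le R\}$ and $\|\xi\phi\|\ge1$. Since $f'$ is
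bounded, \eqref{GSR} gives
\[
 \lambda(R)\le Q(\xi\phi)
 \le\frac{C}{(e^{2T}I(T))^2}\int_0^Te^{2f-2t}\,e^{4t-4f}dt=\frac C{R^2I(T)} .
\]
As $\lambda$ is monotone, it suffices to show that $\int^\infty dT/I(T)<\infty$.

Suppose $|T-t_k|\le2k$. On $[t_k-e^{10k},t_k-2k]$ we have $f(t)=k+t-t_k$, so there
the integrand of $I(T)$ is at least $e^{-6k}$. Hence $I(T)\ge ce^{4k}$, and these
intervals contribute at most $C\sum ke^{-4k}$. For all other $T$ we use
$I(T)\ge ce^{-2f(T)}$. The integral of $e^{2f}$ over this remaining set is at most
$C\sum e^{-2k}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{BBV} S.~Barth, A.~Bitter, S.~Vugalter, Decay properties of zero-energy
resonances of multi-particle Schr\"odinger operators and why the Efimov effect does
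not exist for systems of $N\ge4$ particles, arXiv:1910.04139.
\bibitem{BY} R.~D.~Benguria, C.~Yarur, Sharp condition on the decay of the potential
for the absence of a zero-energy ground state of the Schr\"odinger equation,
\emph{J. Phys. A} 23 (1990).
\bibitem{CHX} H.~Chen, B.~Hua, W.~Xu, Poisson problem for the Hardy operator on
lattice graphs and application to semilinear equations, arXiv:2609.13933.
\bibitem{DFP} B.~Devyver, M.~Fraas, Y.~Pinchover, Optimal Hardy weight for
second-order elliptic operator: an answer to a problem of Agmon,
\emph{J. Funct. Anal.} 266 (2014).
\bibitem{GL} S.~Ganguly, W.~Liu, Sharp decay thresholds for eigenvalues of discrete
Schr\"odinger operators on $\Z^2$, arXiv:2609.15908.
\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GG} D.~K.~Gridnev, M.~E.~Garcia, Rigorous conditions for the existence of
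bound states at the threshold in the two-particle case, arXiv:math-ph/0610038.
\bibitem{Ha} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.
\bibitem{HJL} D.~Hundertmark, M.~Jex, M.~Lange, Quantum systems at the brink:
existence of bound states, critical potentials, and dimensionality,
\emph{Forum Math. Sigma} 11 (2023).
\bibitem{J} M.~Jex, Eigenstates with infinite position moments, arXiv:2605.06504.
\bibitem{JS} M.~Jex, F.~\v{S}tampach, On the ground state of lattice Schr\"odinger
operators, arXiv:2312.08081.
\bibitem{KPP} M.~Keller, Y.~Pinchover, F.~Pogorzelski, Criticality theory for
Schr\"odinger operators on graphs, \emph{J. Spectr. Theory} 10 (2020).
\bibitem{KP} M.~Keller, F.~Pogorzelski, Agmon estimates for Schr\"odinger operators
on graphs, arXiv:2104.04737.
\bibitem{P} Y.~Pinchover, On positive Liouville theorems and asymptotic behavior of
solutions of Fuchsian type elliptic operators, \emph{Ann. Inst. H. Poincar\'e Anal.
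Non Lin\'eaire} 11 (1994), 313--341.
\bibitem{PT} Y.~Pinchover, K.~Tintarev, A ground state alternative for singular
Schr\"odinger operators, \emph{J. Funct. Anal.} 230 (2006).
\bibitem{R} J.~Rue\ss, A variational formula for the Lyapunov exponent of Brownian
motion in stationary ergodic potential, \emph{ALEA} 11 (2014), 679--709.
\bibitem{S} C.~Schroeder, Green's functions for the Schr\"odinger operator with
periodic potential, \emph{J. Funct. Anal.} 77 (1988).
\end{thebibliography}

\end{document}
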